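\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{letteredtheorem}{Theorem}
\renewcommand{\theletteredtheorem}{\Alph{letteredtheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large Endpoint Estimates of Lifted Rough Maximal Operators:\\
Failure for Integrable Kernels and a Double Logarithmic Condition
\footnotetext{2020 \emph{Mathematics Subject Classification}.
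Primary 42B25; Secondary 42B20, 28A80.
\endgraf\emph{Key words and phrases}. lifted rough maximal operator,
weak type $(1,1)$, Orlicz class, Besicovitch set.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\ge2$ and let $\M^\Omega_\theta$ be the lifted rough maximal operator
with kernel $\Omega$. Yang, Yuan, and Zhao proved that
\[
\sup_{\theta,\lambda\in(0,\infty)}\lambda
\iint_{\M^\Omega_\theta(f)(x,t)>\lambda t^\gamma}t^{\gamma-1}\,dt\,dx
\sim\|f\|_{L^1(\R^n)}
\]
when $0\not\equiv\Omega\in L(\log L)(\Sp^{n-1})$ and
$\gamma\in(-\infty,-n)\cup(0,\infty)$, and that the $L^p$ analogue for $p>1$
needs only $\Omega\in L^1(\Sp^{n-1})$. We show that integrability of the
kernel is not enough at the endpoint, for any $n\ge2$ and any $\gamma$.
In the plane, we prove the estimate, in the full range of $\gamma$, for every
kernel in the larger class $L(\log\log L)(\Sp^1)$. For $n\ge4$, we show that
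no Orlicz condition weaker than $L(\log\log L)$ suffices. We also give
applications to the lifted method of rotations and to the classical rough
maximal operator.
\end{abstract}

\tableofcontents

\section{Introduction}

Maximal averages against rough homogeneous kernels go back to the work of
Calder\'on and Zygmund \cite{cz}. Let $n\ge2$ and $\Omega\in L^1(\Sp^{n-1})$,
and extend $\Omega$ to $\R^n\setminus\{0\}$ by homogeneity of degree zero.
The \emph{rough maximal operator} is
\[
M^\Omega(f)(x):=\sup_{r\in(0,\infty)}\frac1{|B(0,r)|}
\int_{B(0,r)}|f(x-y)|\,|\Omega(y)|\,dy .
\]
By the method of rotations, it is bounded on $L^p(\R^n)$ for $p>1$.
Stein \cite[p.\,83]{st} asked whether it is of weak type $(1,1)$.
Part (i) of the following theorem is due to Christ and Rubio de Francia
\cite{cr}, following Christ \cite{c}. Parts (ii) and (iii) are recent results
of Chen, Ji, and Wang \cite[Theorems 1.2 and 1.3]{cjw}.

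\begin{letteredtheorem}\label{A}
\begin{enumerate}[{\rm(i)}]
\item If $\Omega\in L(\log L)(\Sp^{n-1})$, then $M^\Omega$ is of weak type $(1,1)$.
\item For every $n\ge2$, this fails for some $\Omega\in L^1(\Sp^{n-1})$.
\item For $n=2$, it holds whenever $\Omega\in L(\log L)^{1/2}(\Sp^1)$.
\end{enumerate}
\end{letteredtheorem}

A counterexample has also been announced by Sun \cite{sun}; we know that
preprint only through its citation in \cite{odd}, which treats rough singular
integrals. Sufficient conditions of a geometric kind are given in \cite{cj}.

Extending work of Dai et al.\ on the case $\Omega\equiv1$, Yang, Yuan, and
Zhao \cite{yyz} introduced the \emph{lifted rough maximal operators}
\[
\M^\Omega_\theta(f)(x,t):=\sup_{r\in[\theta t,2\theta t)}\frac1{|B(0,r)|}
\int_{B(0,r)}|f(x-y)|\,|\Omega(y)|\,dy,
\qquad (x,t)\in\R^n\times(0,\infty),
\]
where $\theta\in(0,\infty)$. For $\gamma\in\R$ and a nonnegative function $g$
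on $\R^n\times(0,\infty)$, let
\[
W_\gamma(g):=\sup_{\lambda\in(0,\infty)}\lambda
\iint_{g(x,t)>\lambda t^\gamma}t^{\gamma-1}\,dt\,dx .
\]
A change of variables in $t$ shows that $W_\gamma(\M^\Omega_\theta(f))$ does
not depend on $\theta$, so we work with $\M^\Omega:=\M^\Omega_1$. The endpoint
part of the main theorem of \cite{yyz} consists of the following statements,
which are Proposition 2.4, Theorem 2.6, and Theorem 2.5 there.

\begin{letteredtheorem}\label{B}
Let $n\ge2$ and $0\not\equiv\Omega\in L^1(\Sp^{n-1})$.
\begin{enumerate}[{\rm(i)}]
\item If $\gamma\ne0$, then $W_\gamma(\M^\Omega(f))\gtrsim\|f\|_{L^1(\R^n)}$
for any $f\in L^1(\R^n)$.
\item If $\gamma\in[-n,0]$, then $W_\gamma(\M^\Omega(f))=\infty$ for some
$f\in L^1(\R^n)$.
\item If $\gamma\notin[-n,0]$ and $\Omega\in L(\log L)(\Sp^{n-1})$, then
$W_\gamma(\M^\Omega(f))\lesssim\|f\|_{L^1(\R^n)}$ for any $f\in L^1(\R^n)$.
\end{enumerate}
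\end{letteredtheorem}

Statement (iii) is the only part of \cite[Theorem 1.1]{yyz}, including the
case $p>1$, that asks more of $\Omega$ than integrability. One would like to
remove this hypothesis. Theorem \ref{A}(ii) does not exclude this: when
$\gamma\ne0$, the height $\lambda t^\gamma$ changes with the radius, and we
know of no implication between the lifted and the classical endpoint
estimates. Our first result shows that the hypothesis can never be removed.

\begin{theorem}\label{T1}
For any $n\ge2$ and $\gamma\in\R$, there exist nonnegative functions
$\Omega\in L^1(\Sp^{n-1})$ and $f\in L^1(\R^n)$ such that
$W_\gamma(\M^\Omega(f))=\infty$.
\end{theorem}

In the plane, however, the hypothesis can be weakened by a full logarithm.
We write $0\not\equiv\Omega\in L(\log\log L)(\Sp^{1})$ if
\[
[\Omega]:=\int_{\Sp^{1}}|\Omega|\,
\log\log\left(e^e+\frac{|\Omega|}{\|\Omega\|_{L^1(\Sp^{1})}}\right)d\sigma<\infty .
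\]

\begin{theorem}\label{T2}
Let $n=2$ and $0\not\equiv\Omega\in L(\log\log L)(\Sp^1)$. Then
\[
\sup_{\theta\in(0,\infty)}W_\gamma\left(\M_\theta^\Omega(f)\right)\sim\|f\|_{L^1(\R^2)}
\quad\text{for all }f\in L^1(\R^2)
\]
if and only if $\gamma\in(-\infty,-2)\cup(0,\infty)$. For such $\gamma$, the
left-hand side is at most $C[\Omega]\|f\|_{L^1(\R^2)}$, where $C$ depends only
on $\gamma$.
\end{theorem}

From dimension four on, the double logarithm is necessary, and a single kernel
serves for all $\gamma$.

\begin{theorem}\label{T3}
Let $n\ge4$, and let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing with
\[
\liminf_{H\to\infty}\frac{\psi(H)}{\log\log H}=0 .
\]
Then there exists $\Omega\ge0$ with
$\int_{\Sp^{n-1}}\Omega\,\psi(\Omega)\,d\sigma<\infty$ such that, for every
$\gamma\in\R$, one has $W_\gamma(\M^\Omega(f))=\infty$ for some $f\in L^1(\R^n)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
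\item The class in Theorem \ref{T2} contains $L(\log L)^\alpha(\Sp^1)$ for
every $\alpha>0$. In particular, it is larger than the class in Theorem
\ref{A}(iii). By Theorem \ref{T3}, no larger Orlicz class can work in all
dimensions.
\item We do not determine the optimal Orlicz class in any fixed dimension.
For $n\in\{2,3\}$, our counterexample is only qualitative. For $n\ge3$, we do
not improve the sufficient condition $L(\log L)$.
\end{enumerate}
\end{remark}

We now describe the proofs and their sources. If $f$ is concentrated near a
hyperplane, then $\M^\Omega(f)$ controls the densities of $X+rY$, $r>0$, where
the starting point $X$ and the slope $Y$ of a ray are \emph{independent} random
variables. For dependent $X$ and $Y$, a Besicovitch construction violates the
corresponding estimate. The main step toward Theorem \ref{T1} is that
independence does not lower the best constant (Proposition \ref{Pind}).
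A family of $N$ tubes is the diagonal of a product family of $N^2$ tubes, and
each of the other tubes can be replaced by an almost extremal configuration
which acts in its own range of radii. Giving different pieces their own radii
was suggested to us by the choice among many candidate radii in \cite{cjw},
although the two constructions are different. The tubes we use are those of
Keich \cite{ke} (see also Sawyer \cite{sa}), with unevenly spaced crossing times.

For Theorem \ref{T2}, we keep the bad cubes of \cite{yyz}, but we run that
stopping time in a separate grid of parallelograms for each component of each
level set of the maximal function of the kernel. If $\Omega\le H$, a direction
belongs to about $\log H$ such components. An $L^2$ estimate in the manner of
C\'ordoba \cite{co} and Christ \cite{c} loses only a power of this number, so
only about $\log\log H$ scales have to be estimated in $L^1$. The division into
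an exceptional set, an $L^1$ part, and an $L^2$ part follows \cite{cr}; a double
logarithm arises from such a division also in Seeger, Tao, and Wright \cite{stw}.

For Theorem \ref{T3}, we take $X$ and $Y$ on Cantor sets with slightly different
contraction ratios, so that every $r$ in a long interval is resonant at some
generation. Resonance of Cantor sets is studied by Peres and Shmerkin \cite{ps},
and Nazarov, Peres, and Shmerkin \cite{nps} used unequal ratios to obtain
singular convolutions for exceptional dilations. Our upper bounds for the
densities come from energy estimates averaged over parameters, as in Kaufman
\cite{ka}.

Sections \ref{s2}, \ref{s3}, and \ref{s4} contain the proofs of the three
theorems in order. Section \ref{s3} is independent of the other two.
Section \ref{s5} gives two applications.

Finally, we fix some notation. We write $\N:=\{1,2,\dots\}$, $\one_E$ for the
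characteristic function of $E$, $\|\cdot\|_p$ for the $L^p$ norm, and
$|\cdot|_\infty$ for the maximum norm of a vector. The relation $a\lesssim b$
means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. The functional
$W_\gamma$ is monotone and positively homogeneous, and
$W_\gamma(g_1+\dots+g_N)\le N\sum_iW_\gamma(g_i)$. We put
\[
d:=n-1\qquad\text{and}\qquad\kappa:=\gamma+1 .
\]

\section{Proof of Theorem \ref{T1}}\label{s2}

Subsection \ref{s2.1} reduces the problem to convolutions on $\R^d$.
Subsection \ref{s2.2} removes the independence, Subsection \ref{s2.3} treats the
dependent problem, and Subsection \ref{s2.4} combines these steps.

\subsection{Reduction to Convolutions of Dilates}\label{s2.1}

Let $\mathcal P_d$ be the set of compactly supported probability densities on
$\R^d$. For $\xi,\eta\in\mathcal P_d$ and $r>0$, let
\[
(\xi\star\eta)_r(x):=\int_{\R^d}\xi(x-rs)\eta(s)\,ds .
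\]
This is the density of $X+rY$ for independent $X$ and $Y$ with densities $\xi$
and $\eta$. For a jointly measurable family $p=\{p_r\}$ of nonnegative functions
on $\R^d$, a set $S\subset(0,\infty)$, and $\lambda>0$, let
\[
J_\lambda(p;S):=\int_S\lambda r^\kappa
\left|\left\{x\in\R^d:p_r(x)>\lambda r^\kappa\right\}\right|\frac{dr}r,
\qquad J_\lambda(p):=J_\lambda(p;(0,\infty)).
\]
This quantity is monotone in $p$, and $J_{c\lambda}(cp;S)=cJ_\lambda(p;S)$ for $c>0$.

\begin{lemma}\label{Ltr}
Let $|\gamma|\le\Gamma$, and let $\xi,\eta\in\mathcal P_d$ with $\eta$ supported
in $[-b,b]^d$. For $y=(y',y_n)$, put $\Omega(y):=\eta(y'/y_n)$ if $y_n>0$ and
$\Omega(y):=0$ otherwise. Then $\|\Omega\|_{L^1(\Sp^{n-1})}\le1$ and, for any
$\lambda>0$,
\[
\sup_{f\ge0,\ \|f\|_1=1}W_\gamma\left(\M^\Omega(f)\right)\ge c\,J_\lambda(\xi\star\eta),
\]
where $c>0$ depends only on $n$, $b$, and $\Gamma$.
\end{lemma}

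\begin{proof}
We have $\|\Omega\|_{L^1(\Sp^{n-1})}=\int\eta(s)(1+|s|^2)^{-n/2}\,ds\le1$.
Let $p:=\xi\star\eta$, $b_1:=2(1+db^2)^{1/2}$, and
$f_\eps(y):=\eps^{-1}\xi(y')\one_{[-\eps,0]}(y_n)$. If $x=(x',r)$, $r>\eps$, and
$t\ge b_1r$, then
\[
\int_{B(0,t)}f_\eps(x-y)\Omega(y)\,dy=\frac1\eps\int_r^{r+\eps}\rho^dp_\rho(x')\,d\rho .
\]
As $\eps\to0$, the right-hand side tends to $r^dp_r(x')$ for almost every
$(x',r)$. Hence there exists $c_1=c_1(n,b,\Gamma)>0$ with the following property:
for almost every $(x',r)$ with $p_r(x')>\lambda r^\kappa$, and for all
sufficiently small $\eps$,
\begin{equation}\label{etr}
\M^\Omega(f_\eps)(x,t)>c_1\lambda t^\gamma\quad\text{for all }t\in[b_1r,2b_1r].
\end{equation}
Since $\int_{b_1r}^{2b_1r}t^{\gamma-1}\,dt\sim r^{\kappa-1}$, Fatou's lemma gives
$\liminf_{\eps\to0}W_\gamma(\M^\Omega(f_\eps))\gtrsim J_\lambda(p)$.
\end{proof}

Both of our constructions are checked with the following criterion.

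\begin{lemma}\label{Lcr}
Let $R>1$ and $\Lambda>0$. Suppose that $p_r$, $r\in[1,R]$, are probability
densities with
\[
|\{p_r>0\}|\le\frac{C_1}{\Lambda r^\kappa}\quad\text{for all }r\in[1,R]
\qquad\text{and}\qquad
\int_1^R\frac{\|p_r\|_2^2}{r^{\kappa}}\,\frac{dr}r\le C_2\Lambda\log R .
\]
Then $J_\lambda(p;[1,R])\ge(8C_1C_2)^{-1}\log R$ for $\lambda:=\Lambda/(2C_1)$.
\end{lemma}

\begin{proof}
Let $E_r:=\{p_r>\lambda r^\kappa\}$. The first hypothesis gives
$\int_{E_r}p_r\ge\frac12$, and hence $|E_r|\ge(4\|p_r\|_2^2)^{-1}$.
By the Cauchy--Schwarz inequality with respect to $dr/r$,
\[
J_\lambda(p;[1,R])\ge\frac\lambda4\int_1^R\frac{r^\kappa}{\|p_r\|_2^2}\,\frac{dr}r
\ge\frac\lambda4\,\frac{(\log R)^2}{C_2\Lambda\log R}.\qedhere
\]
\end{proof}

\subsection{Removal of Independence}\label{s2.2}

In this subsection we work on $\R$ and assume that $\kappa>0$ or $\kappa<-1$. Let
\[
\mathfrak C:=\sup\left\{J_\lambda(\xi\star\eta):\ \xi,\eta\in\mathcal P_1,\ \lambda>0\right\}.
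\]
We use two elementary facts.
\begin{enumerate}[(F1)]
\item If probability measures $\nu_k$ converge weakly to a probability measure
$\nu$ and $g\in L^1(\R)$, then $\nu_k*g\to\nu*g$ in $L^1(\R)$. For nonnegative
$g\in C_{\rm c}(\R)$ this is Scheff\'e's lemma, and the general case follows by
linearity and density.
\item If $\|p^{(k)}_r-p_r\|_1\to0$ for every $r$, then
$\liminf_kJ_\lambda(p^{(k)};S)\ge J_\lambda(p;S)$. This follows from Fatou's
lemma, because the level sets are defined by a strict inequality.
\end{enumerate}
Thus a strict lower bound for $J_\lambda(\xi\star\eta;S)$ survives a weakly small
change of \emph{one} of the two factors. If \emph{both} factors may be changed,
then $\xi\star\eta$ can be made almost extremal.

\begin{lemma}\label{Lref}
Let $\xi,\eta\in\mathcal P_1$, $\lambda>0$, and $A<\mathfrak C$, and let
$K\subset(0,\infty)$ be compact. Then there exist $\xi_k,\eta_k\in\mathcal P_1$,
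converging weakly to $\xi,\eta$, and compact intervals
$S_k\subset(0,\infty)\setminus K$ such that
$J_\lambda(\xi_k\star\eta_k;S_k)>A$ for all $k\in\N$.
\end{lemma}

\begin{proof}
Choose $\xi',\eta'\in\mathcal P_1$, $\lambda'>0$, and a compact interval
$S'\subset(0,\infty)$ such that $p':=\xi'\star\eta'$ satisfies
$J_{\lambda'}(p';S')>A$. For each $k$, choose distinct points $x_1,\dots,x_k$ and
distinct points $s_1,\dots,s_k$ whose empirical measures converge weakly to $\xi$
and $\eta$ as $k\to\infty$; quantiles will do. For $\rho>0$, let
$\tau:=\lambda'/(k^2\lambda\rho^\kappa)$ and
\[
\xi_k(x):=\frac1{k\tau}\sum_{i=1}^k\xi'\left(\frac{x-x_i}\tau\right),\qquad
\eta_k(s):=\frac\rho{k\tau}\sum_{l=1}^k\eta'\left(\frac{\rho(s-s_l)}\tau\right).
\]
For $r=\rho u$ with $u\in S'$, we have
\begin{equation}\label{eref}
(\xi_k\star\eta_k)_r(x)=\frac1{k^2\tau}\sum_{i,l=1}^kp'_u\left(\frac{x-x_i-rs_l}\tau\right).
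\end{equation}
Keep $k$ fixed. Let $\rho\to\infty$ if $\kappa>0$, and let $\rho\to0$ if
$\kappa<-1$. In both cases $\tau\to0$ and $\tau/\rho\to0$. The terms in
\eqref{eref} are supported within $O(\tau)$ of the points $x_i+rs_l$. The mutual
distances of these points are eventually bounded below, uniformly in $u\in S'$,
by a positive constant in the first case and by a positive multiple of $\rho$ in
the second. We may therefore fix $\rho$ so that these supports are pairwise
disjoint, $\max\{\tau,\tau/\rho\}\le1/k$, and $S_k:=\rho S'$ does not meet $K$.
Since $k^2\tau\lambda r^\kappa=\lambda'u^\kappa$, it follows that
\[
\lambda r^\kappa\left|\{(\xi_k\star\eta_k)_r>\lambda r^\kappa\}\right|
=\lambda'u^\kappa\left|\{p'_u>\lambda'u^\kappa\}\right| .
\]
Hence $J_\lambda(\xi_k\star\eta_k;S_k)=J_{\lambda'}(p';S')>A$. The weak
convergence follows from $\max\{\tau,\tau/\rho\}\le1/k$.
\end{proof}

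\begin{proposition}\label{Pind}
Let $\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_N\in\mathcal P_1$ and
$q:=\frac1N\sum_{i=1}^N\xi_i\star\eta_i$. Then $J_\lambda(q)\le\mathfrak C$ for
every $\lambda>0$.
\end{proposition}

\begin{proof}
We may assume that $\mathfrak C<\infty$. Let $A_0<J_\lambda(q)$ and
$A<\mathfrak C$, and choose a compact set $S_0\subset(0,\infty)$ with
\begin{equation}\label{ediag}
J_\lambda\left(\frac1N\sum_{i=1}^N\xi_i\star\eta_i;\,S_0\right)>A_0 .
\end{equation}
We go through the ordered pairs $(i,l)$ with $i\ne l$, one at a time. At the
step $(i,l)$, we apply Lemma \ref{Lref}, with $N\lambda$ in place of $\lambda$,
to the current densities $\xi_i$ and $\eta_l$, and we replace them by terms of
the resulting sequences. This yields a compact interval $S_{il}$, disjoint from
$S_0$ and from all earlier intervals, such that
\begin{equation}\label{eoff}
J_{N\lambda}(\xi_i\star\eta_l;S_{il})>A .
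\end{equation}
In each product $\xi_{i'}\star\eta_{l'}$ with $(i',l')\ne(i,l)$, at most one
factor is changed at this step. By (F1) and (F2), if we go far enough along the
sequences, then \eqref{ediag} and the finitely many earlier inequalities
\eqref{eoff} remain true.

After the last step, let $\xi:=\frac1N\sum_i\xi_i$ and
$\eta:=\frac1N\sum_l\eta_l$. Then
$\xi\star\eta=N^{-2}\sum_{i,l}\xi_i\star\eta_l$. Keep only the diagonal terms on
$S_0$ and only the term $(i,l)$ on $S_{il}$. By monotonicity and homogeneity,
\[
\mathfrak C\ge J_{\lambda/N}(\xi\star\eta)\ge\frac{A_0}N+\frac{N^2-N}{N^2}A .
\]
Letting $A\to\mathfrak C$, we obtain $\mathfrak C\ge A_0$, which proves the
proposition.
\end{proof}

\subsection{A Besicovitch Family with Prescribed Multiplicities}\label{s2.3}

\begin{lemma}\label{Lbes}
For any $\kappa\in\R$ and $R\ge3$, there exist $N\in\N$, $\lambda>0$, and
$\xi_i,\eta_i\in\mathcal P_1$ such that
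$J_\lambda(\frac1N\sum_{i=1}^N\xi_i\star\eta_i)\gtrsim\log R$, where the implicit
constant depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be large in terms of $R$ and $\kappa$. Define $t_1:=1$,
$\Delta_j:=t_j^{-\kappa}/\Lambda$, and $t_{j+1}:=t_j+\Delta_j$, and let $m$ be the
first index with $t_m\ge2R$. For $\Lambda$ large, we have $\Delta_j\le1$ and
$\Delta_{j+1}\le\frac32\Delta_j$ for $j\le m$. Also $2^{j-m}\le\Delta_j$ whenever
$t_j\le R$, because $m-j$ is then at least a constant multiple of $\Lambda$, with
a constant depending only on $R$ and $\kappa$. Since
$t_{j+l}-t_j\le2(3/2)^l\Delta_j$, we obtain
\begin{equation}\label{etail}
\sum_{i=j+1}^m2^{-i}(t_i-t_j)\le6\cdot2^{-j}\Delta_j .
\end{equation}
For $e\in\{0,1\}^m$, let
\[
s_e:=\sum_{j=1}^me_j2^{-j},\qquad x_e:=-\sum_{j=1}^me_j2^{-j}t_j,\qquad
q_r:=\sum_{e}\one_{x_e+rs_e+[0,2^{-m}]} .
\]
Each $q_r$ is a probability density. We verify the hypotheses of Lemma \ref{Lcr}.

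Let $r\in[t_j,t_{j+1})\cap[1,R]$. Since $x_e+rs_e=\sum_ie_i2^{-i}(r-t_i)$, it
follows from \eqref{etail} that $q_r$ is supported in $2^j$ intervals of length
$6\cdot2^{-j}\Delta_j+2^{-m}$. Thus
$|\{q_r>0\}|\le7\Delta_j\lesssim(\Lambda r^\kappa)^{-1}$.

Next, $\|q_r\|_2^2$ is at most $2^{-m}$ times the number of pairs $(e,e')$ with
\begin{equation}\label{ecol}
|x_e-x_{e'}+r(s_e-s_{e'})|\le2^{-m}.
\end{equation}
The diagonal pairs contribute $1$. Suppose that $e$ and $e'$ first differ at the
index $j$, and write $|s_e-s_{e'}|=h2^{-m}$ with an integer
$1\le h<2^{m-j+1}$. There are at most $2^jh$ ordered pairs with given $(j,h)$,
because $s_e$ and $s_{e'}$ lie on opposite sides of the midpoint of one of
$2^{j-1}$ dyadic intervals. For each such pair, \eqref{ecol} holds on an interval
of values of $r$ of length $2/h$. Hence the pairs with given $(j,h)$ contribute
at most $2^{j+1-m}$ to $\int_\R\|q_r\|_2^2\,dr$.

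By \eqref{etail}, $|x_e-x_{e'}+t_j(s_e-s_{e'})|\le6\cdot2^{-j}\Delta_j$, so
\eqref{ecol} implies $|r-t_j|\le(6\cdot2^{m-j}\Delta_j+1)/h$. If
$h\ge12\cdot2^{m-j}\Delta_j+2$, then $|r-t_j|\le\frac12$, and so
$r^{-\kappa-1}\sim t_j^{-\kappa-1}$. For the other values of $h$, we use
$r^{-\kappa-1}\le R^{|\kappa|+1}$ on $[1,R]$. Altogether,
\[
\int_1^R\frac{\|q_r\|_2^2}{r^{\kappa+1}}\,dr
\lesssim R^{|\kappa|+2}+\sum_{j=1}^m\left[t_j^{-\kappa-1}
+R^{|\kappa|+1}\left(\Delta_j+2^{j-m}\right)\right]
\lesssim R^{|\kappa|+2}+\Lambda\sum_{j=1}^m\frac{\Delta_j}{t_j}
\lesssim\Lambda\log R,
\]
provided that $\Lambda\ge R^{|\kappa|+2}$. Lemma \ref{Lcr} now gives
$J_\lambda(q)\gtrsim\log R$ for some $\lambda$.

Finally, take $N:=2^m$ and $\xi_e:=2^m\one_{x_e+[0,2^{-m}]}$, and let $\eta_e$ be
the uniform density on $[s_e,s_e+\eps]$. As $\eps\to0$, we have
$\frac1N\sum_e(\xi_e\star\eta_e)_r\to q_r$ in $L^1(\R)$ for every $r$, and (F2)
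completes the proof.
\end{proof}

\subsection{Completion of the Proof}\label{s2.4}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{B}(ii), we may assume that $\gamma\notin[-n,0]$, so that
$\kappa>1$ or $\kappa<-1$. Proposition \ref{Pind} and Lemma \ref{Lbes} show that
$\mathfrak C=\infty$. Thus, for any $A>0$, there exist $\xi,\eta\in\mathcal P_1$,
$\lambda>0$, and $L>0$ with $J_\lambda(\xi\star\eta;(0,L/2))>A$. Dilating $\xi$
and $\eta$ by a common factor and adjusting $\lambda$ leaves this quantity
unchanged, so we may assume that $\eta$ is supported in $[-1,1]$. If $d\ge2$, let
\[
\widetilde\xi:=\xi\otimes L^{1-d}\one_{[0,L]^{d-1}},\qquad
\widetilde\eta:=\eta\otimes\one_{[0,1]^{d-1}} .
\]
For $r<L/2$, we have
$(\widetilde\xi\star\widetilde\eta)_r(x)=L^{1-d}(\xi\star\eta)_r(x_1)$ on
$\R\times[L/2,L]^{d-1}$, and hence
$J_{L^{1-d}\lambda}(\widetilde\xi\star\widetilde\eta)\ge2^{1-d}A$.

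Since $A$ is arbitrary, Lemma \ref{Ltr} with $b=1$ provides, for each $j\in\N$,
nonnegative $\Omega_j$ and $f_j$ with $\|\Omega_j\|_1\le1$, $\|f_j\|_1=1$, and
$W_\gamma(\M^{\Omega_j}(f_j))\ge8^j$. Let $\Omega:=\sum_j2^{-j}\Omega_j$ and
$f:=\sum_j2^{-j}f_j$. Then $W_\gamma(\M^\Omega(f))\ge2^j$ for every $j$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s3}

In this section $n=2$, $\gamma\in(-\infty,-2)\cup(0,\infty)$, and implicit
constants depend only on $\gamma$. We put $\varsigma:=\operatorname{sgn}\gamma$
and $\beta:=\operatorname{dist}(\gamma,[-2,0])>0$. Subsection \ref{s3.1} sets up a
stopping time, Subsection \ref{s3.2} proves the $L^2$ estimate, and Subsection
\ref{s3.3} combines the two.

\subsection{Stopping Scales Based on Bad Parallelograms}\label{s3.1}

For a bounded interval $I$ with center $c_I$, let $L_I(u,v):=(u,c_Iu+|I|v)$.
Let $\mathcal R_k(I)$ be the set of images under $L_I$ of the half-open dyadic
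squares of edge length $2^k$. Each $R\in\mathcal R_k(I)$ has area $4^k|I|$, and
$R_k(y)$ denotes the member containing $y$. The set
$R^*:=R+L_I([-2^{k+1},2^{k+1}]^2)$ is a union of $25$ members of
$\mathcal R_k(I)$. If $s,s'\in I$ and $r,r'\in[2^k,2^{k+1}]$, then
\begin{equation}\label{estar}
y+r(1,s)\in R_k(y)^*\qquad\text{and}\qquad y+r(1,s)-r'(1,s')\in R_k(y)^* .
\end{equation}
The next lemma recasts the decompositions of \cite[Section 2]{yyz}.

\begin{lemma}\label{Lstop}
Let $I$ be a bounded interval, $a>0$, and $0\le f\in L^1(\R^2)$. Then there exist
a measurable function $\tau:\R^2\to\Z$ and measurable sets $U_k$, $k\in\Z$, such
that $\ell_k(y):=\varsigma(k-\tau(y))$ has the following properties.
\begin{enumerate}[{\rm(i)}]
\item For almost every $y$ with $f(y)>0$, the inequality $\ell_k(y)\le0$ implies
$R_k(y)^*\subset U_k$.
\item $\sum_k2^{k\gamma}|U_k|\lesssim a^{-1}\|f\|_1$.
\item For any $L\ge0$,
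\[
\sum_{k\in\Z}2^{-k\gamma}\sum_{R\in\mathcal R_k(I)}\frac1{|R|}
\left(\int_{R\cap\{\ell_k>L\}}f\right)^2\lesssim a2^{-\beta L}\|f\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $R\in\mathcal R_k(I)$ \emph{bad} if
$\int_Rf>a2^{k\gamma}|R|=a|I|2^{k(\gamma+2)}$, and write $k(R):=k$. In each of the
two cases below, $\tau$ is defined almost everywhere on $\{f>0\}$, and we set
$\tau:=0$ wherever it is undefined. We prove (i), (ii), and the estimate
\begin{equation}\label{edec}
\int_{R\cap\{\ell_k=\ell\}}f\lesssim a2^{k\gamma-\beta\ell}|R|
\qquad\text{for }R\in\mathcal R_k(I)\text{ and }\ell\in\N .
\end{equation}

\emph{Case 1: $\gamma>0$.} There are no bad parallelograms with $k$ large. By the
Lebesgue differentiation theorem, for almost every $y$ with $f(y)>0$, some
$R_k(y)$ is bad. Let $\tau(y)$ be the largest such $k$. Let $U_k$ be the union of
the sets $P^*$ over the maximal bad $P$ with $k(P)\ge k$. Then (i) holds. Since
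the maximal bad $P$ are disjoint,
\[
\sum_k2^{k\gamma}|U_k|\lesssim\sum_P2^{k(P)\gamma}|P|\le a^{-1}\|f\|_1 .
\]
The integral in \eqref{edec} is the sum of $\int_Pf$ over the maximal bad
$P\subset R$ with $k(P)=k-\ell$. The parent of such a $P$ is not bad, so
$\int_Pf\lesssim a2^{(k-\ell)\gamma}|P|$. This gives \eqref{edec}.

\emph{Case 2: $\gamma<-2$.} Now $a|I|2^{k(\gamma+2)}$ decreases from $\infty$ to
$0$ as $k$ increases. Hence parents of bad parallelograms are bad, and $k(R)$ is
bounded below over the bad $R$. For almost every $y$ with $f(y)>0$, some $R_k(y)$
is bad; let $\tau(y)$ be the least such $k$. Let $U_k$ be the union of the sets
$R^*$ over the bad $R\in\mathcal R_k(I)$. Then (i) holds. Each bad $R$ is a
minimal bad $P$ or an ancestor of one, and the minimal bad $P$ are disjoint. Thus
\[
\sum_k2^{k\gamma}|U_k|\lesssim\sum_P2^{k(P)\gamma}|P|\sum_{j\ge0}2^{j(\gamma+2)}
\lesssim a^{-1}\|f\|_1 .
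\]
If the integral in \eqref{edec} is nonzero, then the member of
$\mathcal R_{k+\ell-1}(I)$ containing $R$ is not bad. Therefore
$\int_Rf\le a|I|2^{(k+\ell-1)(\gamma+2)}=a2^{k\gamma-\beta(\ell-1)}|R|$, which
gives \eqref{edec}.

For fixed $\ell$, the sets $\{\ell_k=\ell\}$, $k\in\Z$, partition $\R^2$. By
\eqref{edec}, the sum in (iii) with $\{\ell_k=\ell\}$ in place of $\{\ell_k>L\}$
is thus $\lesssim a2^{-\beta\ell}\|f\|_1$. Taking square roots and summing over
$\ell>L$ by Minkowski's inequality, we obtain (iii).
\end{proof}

\subsection{A Key Estimate Along the Level Sets of the Kernel}\label{s3.2}

Let $\omega$ be a probability density supported in $[0,1]$, and let
$d\mu:=\omega\,ds$. For a nonnegative function $F$ on $\R^2\times[0,1]$ and
$k\in\Z$, define
\[
A_kF(x):=2^{-k}\int_{2^k}^{2^{k+1}}\int_0^1F(x-r(1,s),s)\,d\mu(s)\,dr .
\]
A function on $\R^2$ is regarded as being independent of $s$.

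Let $\omega^*(s)$ be the supremum of $\mu(J)/|J|$ over the open intervals
$J\ni s$. For $i\in\N$, let $O_i:=\{\omega^*>2^{i-2}\}$, and let $\mathcal I_i$ be
the family of components of this bounded open set. Note that
$[0,1]\subset O_1$. An open interval $J$ with $\mu(J)>2^{i-2}|J|$ lies in $O_i$.
Hence each compact subset of $I\in\mathcal I_i$ is covered by finitely many such
intervals contained in $I$, and these can be chosen with overlap at most two.
It follows that
\begin{equation}\label{emass}
2^i|I|\le8\mu(I)\qquad\text{for }I\in\mathcal I_i .
\end{equation}
In particular, $|O_i|\le2^{3-i}$, and $m(s):=\sup\{i:s\in O_i\}$ is finite almost
everywhere on $[0,1]$. Moreover,
\begin{equation}\label{eloglog}
\int_0^1\log(1+m)\,d\mu\lesssim\int_0^1\omega\log\log(e^e+\omega)\,ds .
\end{equation}
Indeed, $\log(1+m)\lesssim\log\log(e^e+\omega^*)$. Where
$\omega^*\le(1+\omega)^4$, this is $\lesssim\log\log(e^e+\omega)$. Elsewhere,
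$\omega\log\log(e^e+\omega^*)\lesssim(\omega^*)^{1/2}$, and
$\int_0^1(\omega^*)^{1/2}\,ds\lesssim1$ because $|O_i|\le2^{3-i}$. Finally, the
right-hand side of \eqref{eloglog} is at least $1$.

\begin{lemma}\label{LL2}
Let $F\ge0$. Suppose that, for each $i\in\N$ and $I\in\mathcal I_i$, a function
$g_{i,I}$ on $\R^2$ satisfies $F(y,s)\le g_{i,I}(y)$ for all $y$ and all
$s\in I\cap[0,1]$. Then, for any $k\in\Z$,
\[
\|A_kF\|_2^2\lesssim\sum_{i\in\N}\sum_{I\in\mathcal I_i}\mu(I)^2
\sum_{R\in\mathcal R_k(I)}\frac1{|R|}\left(\int_Rg_{i,I}\right)^2 .
\]
\end{lemma}

\begin{proof}
For $I\in\mathcal I_i$, let $G_{i,I}$ be the set of pairs $s\ne s'$ in $[0,1]$
such that the closed interval between $s$ and $s'$ lies in $I$ but not in
$O_{i+1}$. These sets partition the complement of the diagonal in $[0,1]^2$.
If $(s,s')\in G_{i,I}$, then
\begin{equation}\label{edens}
\mu(J)\le2^{i-1}|J|\quad\text{for every open interval }J\text{ containing }s\text{ and }s',
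\end{equation}
since otherwise $J\subset O_{i+1}$.

For $s\ne s'$, the map $(r,r')\mapsto z=r(1,s)-r'(1,s')$ has Jacobian $|s-s'|$.
Let $P(s,s')$ be the image of $[2^k,2^{k+1}]^2$ under this map. Expanding the
square, we obtain
\[
\|A_kF\|_2^2\le\sum_{i,I}\iint g_{i,I}(y)\,g_{i,I}(y+z)\,K_{i,I}(z)\,dz\,dy,
\]
where
\[
K_{i,I}(z):=4^{-k}\iint_{G_{i,I}}\frac{\one_{P(s,s')}(z)}{|s-s'|}\,d\mu(s')\,d\mu(s).
\]
Fix $z$ and $s$, and put $\rho:=2^{-k}|z_2-sz_1|$. If $z\in P(s,s')$, then
$z_2-sz_1=r'(s-s')$, and hence $\rho/2\le|s-s'|\le\rho$. If there is such an $s'$
with $(s,s')\in G_{i,I}$, then \eqref{edens} applies to $J=(s-2\rho,s+2\rho)$.
Thus the integral in $s'$ is at most $(2/\rho)2^{i-1}4\rho=2^{i+2}$. Integrating
over $s\in I$ and using \eqref{emass}, we find that
\[
K_{i,I}(z)\le4^{-k}2^{i+2}\mu(I)\le\frac{32\,\mu(I)^2}{4^k|I|}.
\]
By \eqref{estar}, $K_{i,I}(z)\ne0$ implies $y+z\in R_k(y)^*$. The lemma follows,
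because $\sum_R\int_Rg\int_{R^*}g\le25\sum_R(\int_Rg)^2$.
\end{proof}

\subsection{Completion of the Proof}\label{s3.3}

\begin{proposition}\label{Pdy}
For any $0\le f\in L^1(\R^2)$ and $\lambda>0$,
\[
\sum_{k\in\Z}\lambda2^{k\gamma}\left|\{A_kf>\lambda2^{k\gamma}\}\right|
\lesssim\|f\|_1\int_0^1\omega\log\log(e^e+\omega)\,ds .
\]
\end{proposition}

\begin{proof}
For each $i\in\N$ and $I\in\mathcal I_i$, apply Lemma \ref{Lstop} with
$a=a_{i,I}:=\lambda i^2/\mu(I)$, and denote the resulting objects by
$\ell_k^{i,I}$ and $U_k^{i,I}$. We discard the null set where $m(s)=\infty$.
For $s\in[0,1]$ and $i\le m(s)$, let $I_i(s)$ be the member of $\mathcal I_i$
containing $s$, and put
\[
\ell_k(y,s):=\min_{1\le i\le m(s)}\ell_k^{i,I_i(s)}(y),
\qquad L_i:=\frac4\beta\log_2(1+i).
\]
For fixed $(y,s)$, the difference $\ell_k(y,s)-\varsigma k$ does not depend on
$k$. Hence $\ell_k(y,s)$ takes each integer value for exactly one $k$. Write
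$f(y)=F_k^1(y,s)+F_k^2(y,s)+F_k^3(y,s)$, where the three terms are the
restrictions to the sets
\[
\{\ell_k(y,s)\le0\},\qquad\{0<\ell_k(y,s)\le L_{m(s)}\},\qquad\{\ell_k(y,s)>L_{m(s)}\}.
\]

By Lemma \ref{Lstop}(i) and \eqref{estar}, $A_kF_k^1$ vanishes almost everywhere
outside $U_k:=\bigcup_{i,I}U_k^{i,I}$. By Lemma \ref{Lstop}(ii) and
$\sum_{I\in\mathcal I_i}\mu(I)\le1$,
\[
\sum_k\lambda2^{k\gamma}|U_k|\lesssim\sum_{i,I}\frac{\mu(I)}{i^2}\|f\|_1\lesssim\|f\|_1 .
\]

Each $(y,s)$ occurs in $F_k^2$ for at most $L_{m(s)}$ values of $k$. By
\eqref{eloglog},
\[
\sum_k\|A_kF_k^2\|_1\le\|f\|_1\int_0^1L_{m(s)}\,d\mu(s)
\lesssim\|f\|_1\int_0^1\omega\log\log(e^e+\omega)\,ds .
\]

If $s\in I\in\mathcal I_i$, then $m(s)\ge i$, and so
$F_k^3(y,s)\le f(y)\one_{\{\ell_k^{i,I}>L_i\}}(y)$. Lemmas \ref{LL2} and
\ref{Lstop}(iii) give
\[
\sum_k\frac{\|A_kF_k^3\|_2^2}{\lambda2^{k\gamma}}
\lesssim\sum_{i,I}\mu(I)^2\frac{a_{i,I}}\lambda2^{-\beta L_i}\|f\|_1
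=\sum_{i,I}\frac{i^2\mu(I)}{(1+i)^4}\|f\|_1\lesssim\|f\|_1 .
\]
These three estimates and Chebyshev's inequality prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By (i) and (ii) of Theorem \ref{B}, only the upper estimate remains. Let
\[
T_\Omega(f)(x,t):=\frac1t\int_{\Sp^1}\int_0^{2t}|f(x-r\zeta)|\,|\Omega(\zeta)|\,dr\,d\sigma(\zeta).
\]
In polar coordinates, $\M^\Omega(f)\le\frac2\pi T_\Omega(f)$. It thus suffices to
prove that
\begin{equation}\label{eT}
W_\gamma(T_\Omega(f))\lesssim[\Omega]\,\|f\|_1 .
\end{equation}
We may assume that $f,\Omega\ge0$ and $\|\Omega\|_1=1$. Cut the circle into eight
equal arcs. By symmetry, it is enough to treat the arc of the directions $(1,s)$,
$s\in[0,1]$. The function $\omega_0(s):=\Omega(1,s)$ has integral at most $2$
over $[0,1]$. Choose $c\in[0,2]$ such that
$\omega:=\frac12(\omega_0+c)\one_{[0,1]}$ is a probability density. Then
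$\omega_0\le2\omega$ on $[0,1]$ and
$\int\omega\log\log(e^e+\omega)\lesssim[\Omega]$.

For $t\in[2^{k-1},2^k)$, this arc contributes at most
$4\sum_{j\ge0}2^{-j}A_{k-j}f(x)$ to $T_\Omega(f)(x,t)$. Since
$\sum_{j\ge0}2^{-j/2}<4$, we have, for any $\lambda>0$,
\[
\sum_k\lambda2^{k\gamma}\left|\left\{\sum_{j\ge0}2^{-j}A_{k-j}f>\lambda2^{k\gamma}\right\}\right|
\le\sum_{j\ge0}\sum_k\lambda2^{k\gamma}
\left|\left\{A_{k-j}f>\tfrac14\lambda2^{j/2}2^{k\gamma}\right\}\right| .
\]
Proposition \ref{Pdy}, with $\frac14\lambda2^{j/2+j\gamma}$ in place of $\lambda$,
bounds the inner sum by a constant multiple of $2^{-j/2}[\Omega]\|f\|_1$. As
$t^\gamma\sim2^{k\gamma}$ on $[2^{k-1},2^k)$, summation over $j$ yields \eqref{eT}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s4}

In this section $d=n-1\ge3$. Fix $\Gamma\in\N$, and put $B:=\Gamma+1$,
$D:=3(3d+B+1)$, and $C_0:=2D+5$. Implicit constants depend only on $n$ and
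$\Gamma$. For a large integer $N$, let
\[
\mathcal A:=\{0,\dots,N-1\}^D,\qquad\Lambda:=N^D,\qquad\eps:=(2\Lambda^2)^{-1/d}.
\]
The assumption $d\ge3$ is used through the inequality
\begin{equation}\label{edim}
\eps\Lambda\ge\tfrac12\Lambda^{1/3}=\tfrac12N^{3d+B+1}.
\end{equation}
Subsection \ref{s4.1} builds one generation of the construction, Subsection
\ref{s4.2} iterates it, and Subsection \ref{s4.3} deduces the theorem.

\subsection{A Progression with One Dominant Resonance}\label{s4.1}

Given a $d\times D$ matrix $V$ with entries in $[0,1]$, let
$v_a:=N^{-1}Va\in[0,D]^d$ for $a\in\mathcal A$. For $u>0$, let $Q(u)$ be the
proportion of the quadruples $(a,a',b,b')\in\mathcal A^4$ with
\begin{equation}\label{eQ}
|v_a-v_{a'}+u(v_b-v_{b'})|_\infty\le C_0\eps(1+u).
\end{equation}

\begin{lemma}\label{Lgap}
For $N$ large, $V$ can be chosen so that
\begin{enumerate}[{\rm(i)}]
\item $|v_b-v_{b'}|_\infty>2C_0N\eps$ whenever $b\ne b'$;
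\item $\displaystyle\int_{1/N}^N\max\{u,u^{-1}\}^BQ(u)\,\frac{du}u\lesssim\frac\eps\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the entries of $V$ be independent and uniform in $[0,1]$. For
$0\ne\zeta\in\R^D$, the coordinates of $V\zeta$ are independent and have densities
at most $1/|\zeta|_\infty$. Hence
$\mathbb P(|V\zeta|_\infty\le\rho)\le\min\{1,2\rho/|\zeta|_\infty\}^d$. It follows
that (i) fails with probability
$\lesssim\Lambda(N^2\eps)^d\lesssim N^{2d}/\Lambda$, which tends to $0$. By
Markov's inequality, it remains to prove (ii) in expectation.

Each value of $(g,g')=(a-a',b-b')$ comes from at most $\Lambda^2$ quadruples. Thus
\[
\mathbb E\,Q(u)\lesssim\Lambda^{-2}\sum_{|g|_\infty,|g'|_\infty<N}
\min\left\{1,\frac{N\eps(1+u)}{|g+ug'|_\infty}\right\}^d .
\]
Let $u\in[1/N,N]$. The term $g=g'=0$ and the terms with
$|g+ug'|_\infty\ge1/(2N)$ together contribute
$\lesssim\Lambda^{-2}+(N^3\eps)^d\lesssim N^{3d}\Lambda^{-2}$. Their contribution
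to (ii) is $\lesssim N^{3d+B}\Lambda^{-2}\lesssim\eps/\Lambda$, by \eqref{edim}.

In each remaining term, both $g$ and $g'$ are nonzero. The integers
\[
g_ig'_l-g_lg'_i=(g+ug')_i\,g'_l-(g+ug')_l\,g'_i
\]
have modulus less than $1$, so they vanish. Hence $g$ and $g'$ are parallel, and
they point in opposite directions. Therefore $(g,g')=(-pe,qe)$ with coprime
$p,q\in\N$ and $e\in\Z^D$, where $0<|e|_\infty\le N/T$ and $T:=\max\{p,q\}$.
Moreover, $|g+ug'|_\infty=|e|_\infty|qu-p|$, so $|qu-p|<\frac12$ and
$1/(2T)\le u\le2T$. The contribution of $(p,q,e)$ to (ii) is thus
\[
\lesssim\Lambda^{-2}T^{B+1}\int_\R\min\left\{1,\frac{NT\eps}{|e|_\infty|qu-p|}\right\}^ddu
\lesssim\Lambda^{-2}T^{B+2}\frac{N\eps}{|e|_\infty}.
\]
The sum of $1/|e|_\infty$ over $0<|e|_\infty\le N/T$ is $\lesssim(N/T)^{D-1}$.
Hence the total is
$\lesssim\eps\Lambda^{-1}\sum_{p,q}T^{B+3-D}\lesssim\eps/\Lambda$, because $D>B+5$.
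\end{proof}

\subsection{Two Cantor Measures with Different Ratios}\label{s4.2}

\begin{proposition}\label{Pcan}
For every sufficiently large $H$, there exists $\eta\in\mathcal P_d$, supported
in $[0,2D+1]^d$ and bounded by $H$, with the following property. For each
$\gamma\in[-\Gamma,\Gamma]$, there exist $\xi\in\mathcal P_d$ and $\lambda>0$ such
that $J_\lambda(\xi\star\eta)\gtrsim\log\log H$.
\end{proposition}

\begin{proof}
Let $N:=\lfloor(\log H)^{1/D}\rfloor$, and take $V$ from Lemma \ref{Lgap}. Let
$r_j:=(1+\eps)^j$, let $m$ be the largest integer with $r_m\le N$, and put
$R:=r_m$ and $\delta:=\eps^m$. Then $m\sim\eps^{-1}\log N$ and
$\log R\sim\log\log H$. All random digits and vectors below are independent, and
$U,U'$ are uniform in $[0,1]^d$.

\emph{Step 1: the two densities.} With $b_j$ uniform in $\mathcal A$, let
\[
Y:=\sum_{j=0}^{m-1}\eps^jr_j^{-1}v_{b_j},
\]
and let $\eta$ be the density of $Y+\delta U'/N$. It is supported in $[0,2D+1]^d$
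and is bounded by $(N/\delta)^d$. This bound is at most $H$ for $H$ large, since
its logarithm is $\lesssim\eps^{-1}(\log N)^2\lesssim N^{2D/3}(\log N)^2$.

Now fix $\gamma$, so that $|\kappa|\le B$. Let
$h_j:=2^{\lfloor\kappa\log_2r_j\rfloor}$ and $k_j:=2h_j/h_{j+1}$. Then $h_0=1$,
$h_j\le r_j^\kappa\le2h_j$, and $k_j\in\{1,2,4\}$ for $N$ large. Let
$w_{j,a,c}\in[0,1]^d$ be vectors to be chosen in Step 3. With $a_j$ uniform in
$\mathcal A$ and $c_j$ uniform in $\{1,\dots,k_j\}$, let
\[
X:=\sum_{j=0}^{m-1}\eps^j\left(v_{a_j}+\eps w_{j,a_j,c_j}\right),
\]
and let $\xi$ be the density of $X+\delta U$. We call $(a_j,b_j,c_j)$ the $j$-th
digit. The number of possible values of the digits with indices less than $j$ is
\begin{equation}\label{ecount}
\prod_{i<j}\Lambda^2k_i=\frac{(2\Lambda^2)^j}{h_j}=\frac{\eps^{-dj}}{h_j}.
\end{equation}
Let $r\in[1,R]$ and $u_j:=r/r_j\in[1/N,N]$. Then $p_r:=(\xi\star\eta)_r$ is the
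density of $Z:=X+rY+\delta U+r\delta U'/N$. Since $u_j$ decreases with $j$, we
have, for each $j<m$,
\begin{equation}\label{eZ}
Z\in Z_j+\eps^j\left(v_{a_j}+u_jv_{b_j}+[0,C_0\eps(1+u_j)]^d\right),
\end{equation}
where $Z_j$ depends only on the digits with indices less than $j$.

\emph{Step 2: the support.} Choose $j<m$ with $r_j\le r\le r_{j+1}$, so that
$1\le u_j\le1+\eps$. The vector $v_{a_j}+v_{b_j}=N^{-1}V(a_j+b_j)$ takes at most
$2^D\Lambda$ values. By \eqref{ecount} and \eqref{eZ}, $p_r$ is supported in at
most $2^D\Lambda\eps^{-dj}/h_j$ cubes of edge length $(D+3C_0)\eps^{j+1}$. Hence,
for any choice of the vectors $w_{j,a,c}$,
\[
|\{p_r>0\}|\lesssim\frac{\Lambda\eps^d}{h_j}\lesssim\frac1{\Lambda r^\kappa}.
\]

\emph{Step 3: the $L^2$ norm.} By Young's inequality, dropping the term
$r\delta U'/N$ can only increase $\|p_r\|_2$. Thus $\|p_r\|_2^2$ is at most
$\delta^{-d}$ times the probability that the cubes $X+rY+[0,\delta]^d$ of two
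independent strings of digits meet. By \eqref{ecount}, equal strings contribute
$h_m$.

Suppose that two strings first differ at the index $j$ and that their cubes meet.
By \eqref{eZ}, the quadruple $(a_j,a_j',b_j,b_j')$ satisfies \eqref{eQ} with
$u=u_j$. Since $1+u_j\le2Nu_j$, Lemma \ref{Lgap}(i) shows that $a_j=a_j'$ forces
$b_j=b_j'$. Consequently $(a_j,c_j)\ne(a_j',c_j')$.

Now choose the vectors $w_{j,a,c}$ independently and uniformly in $[0,1]^d$. If
$(a_j,c_j)\ne(a_j',c_j')$, then $w_{j,a_j,c_j}$ occurs exactly once in the
difference of the two values of $X+rY$, with the coefficient $\eps^{j+1}$. Hence
the two cubes meet with probability at most $(2\delta/\eps^{j+1})^d$. The
probability that two strings agree before the index $j$ and satisfy \eqref{eQ} at
the index $j$ equals $\eps^{dj}h_jQ(u_j)$. Therefore
\[
\mathbb E_w\|p_r\|_2^2\le h_m+2^d\eps^{-d}\sum_{j=0}^{m-1}h_jQ(r/r_j).
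\]
Since $h_jr^{-\kappa}\le\max\{u_j,u_j^{-1}\}^B$ for $j\le m$, Lemma
\ref{Lgap}(ii) gives
\[
\mathbb E_w\int_1^R\frac{\|p_r\|_2^2}{r^\kappa}\,\frac{dr}r
\lesssim N^B\log R+m\eps^{-d}\frac\eps\Lambda\lesssim\Lambda\log R .
\]
Fix vectors $w_{j,a,c}$ for which the integral is at most its expectation.
Lemma \ref{Lcr} then completes the proof.
\end{proof}

\subsection{Completion of the Proof}\label{s4.3}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{Pcan} and Lemma \ref{Ltr} with $\Gamma=j\in\N$. We obtain
$c(j)>0$ and, for every large $H_j$, a kernel $0\le\Omega_j\le H_j$ with
$\|\Omega_j\|_1\le1$ and the following property: for each $\gamma\in[-j,j]$, some
$f_{j,\gamma}\ge0$ with $\|f_{j,\gamma}\|_1=1$ satisfies
\[
W_\gamma\left(\M^{\Omega_j}(f_{j,\gamma})\right)\ge c(j)\log\log H_j .
\]
By the hypothesis on $\psi$, we can choose $H_j$ so that
$c(j)\log\log H_j\ge8^j\psi(H_j)$. Let
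\[
\Omega:=\sup_{j\in\N}\frac{\Omega_j}{2^j\psi(H_j)}.
\]
The terms of this supremum tend to $0$ almost everywhere, so it is attained
almost everywhere. As $\psi$ is nondecreasing and $\psi\ge1$, it follows that
$\Omega\,\psi(\Omega)\le\sum_j2^{-j}\Omega_j$, which is integrable. Given
$\gamma\in\R$, let $f:=\sum_{j\ge|\gamma|}2^{-j}f_{j,\gamma}$. Then
$W_\gamma(\M^\Omega(f))\ge2^j$ for every $j\ge|\gamma|$.
\end{proof}

\section{Applications}\label{s5}

\subsection{The Lifted Method of Rotations}

In \cite[Theorem 3.4]{yyz}, the upper estimate of Theorem \ref{B}(iii) is
extended, again for $\Omega\in L(\log L)(\Sp^{n-1})$, to the operator
\[
\M^*_\Omega(f)(x,t):=\int_{\Sp^{n-1}}|\Omega(\zeta)|
\sup_{r\in[t,2t)}\frac1{2r}\int_{-r}^r|f(x-u\zeta)|\,du\,d\sigma(\zeta).
\]

\begin{corollary}
If $n=2$, $\gamma\notin[-2,0]$, and $0\not\equiv\Omega\in L(\log\log L)(\Sp^1)$,
then $W_\gamma(\M^*_\Omega(f))\lesssim[\Omega]\|f\|_1$ for any $f\in L^1(\R^2)$.
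On the other hand, Theorems \ref{T1} and \ref{T3} hold with $\M^*_\Omega$ in
place of $\M^\Omega$.
\end{corollary}

\begin{proof}
In the plane, $2\M^*_\Omega(f)\le T_\Omega(f)+T_{\Omega(-\cdot)}(f)$, so the first
assertion follows from \eqref{eT}. The second follows from
$\M^\Omega(f)\lesssim\M^*_\Omega(f)$, which holds in every dimension by polar
coordinates.
\end{proof}

\subsection{Orlicz Classes for the Classical Operator}

The case $\gamma=0$ of Proposition \ref{Pcan} gives a quantitative form of
Theorem \ref{A}(ii) for $n\ge4$. We make no claim about how it compares with the
examples in \cite{sun,odd}.

\begin{corollary}
Let $n\ge4$, and let $\psi$ be as in Theorem \ref{T3}. Then there exists
$\Omega\ge0$ with $\int_{\Sp^{n-1}}\Omega\,\psi(\Omega)\,d\sigma<\infty$ such that
$M^\Omega$ is not of weak type $(1,1)$.
\end{corollary}

\begin{proof}
Let $\gamma=0$, and note that $M^\Omega(f)(x)\ge\M^\Omega(f)(x,t)$. In the setting
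of Lemma \ref{Ltr}, \eqref{etr} and Fatou's lemma give
\[
\liminf_{\eps\to0}\lambda\left|\{M^\Omega(f_\eps)>c_1\lambda\}\right|\ge J_\lambda(\xi\star\eta).
\]
By Proposition \ref{Pcan}, for every large $H$ there is thus a kernel bounded by
$H$, with integral at most $1$, whose weak $(1,1)$ norm is $\gtrsim\log\log H$.
Combining these kernels as in Subsection \ref{s4.3} gives the required $\Omega$.
\end{proof}

\end{document}
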